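# A Short Proof for Lossless Coding of Correlated Sources with Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabag, Permuter and Cohen determined the link capacities needed to deliver two correlated sources over an acyclic network when cost-constrained actions at the first encoder affect the second source. This work gives a short, self-contained proof of their theorem, including the optimality of random linear network coding. Every source sequence receives its own independently drawn action sequence, the links apply random matrices, and the terminals decode by maximum a posteriori probability. The error analysis consists of three counting bounds and the law of large numbers. It needs no covering lemma, binning stage or typical sets, and one construction serves all sources. The two-link regions, for actions at the decoder and at the encoder, are derived as well.

## I. Introduction

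Slepian and Wolf [1] showed that correlated sources can be compressed separately at no loss in total rate. Ho *et al.* [2] extended this to networks by random linear network coding (RLNC). In both works the joint distribution of the sources is fixed in advance.

Sabag, Permuter and Cohen [3] let the system influence that distribution. A memoryless source $X$ is observed, actions $A$ are chosen under a cost constraint, and a second source $Y$ is drawn from $P_{Y|X,A}$. They solved three settings: two links with actions at the decoder (case A), two links with actions at the encoder (case B), and a general acyclic network with actions at the encoder. The network theorem contains case B and is our main subject.

The direct part of that theorem in [3] covers the source with an action codebook, bins both sources, and sends the action index through the network along with the bin indices. It uses two different codes, according to the sign of $I(X;A)-I(Y;A)$, and analyzes thirteen error events by strong typicality. We know of no shorter proof in the literature. Our description and theorem numbers follow the April 2014 version of [3].

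Must the actions be described at all? They are a function of $X^n$, so a terminal that tests a candidate for $X^n$ already knows the corresponding actions. Nothing is gained by keeping the set of action sequences small, and we draw a fresh one for every source sequence. The triple $(X^n,A^n,Y^n)$ is then exactly i.i.d., and the actions of all wrong candidates are independent of it. The sign of $I(X;A)-I(Y;A)$ never enters.

The tools are classical. In [4], Cover, El Gamal and Salehi drew an independent codeword for each source sequence from a source-dependent distribution. In [5], Tuncel used one codeword per source sequence to dispense with binning. Our count of competing candidates is the usual analysis of maximum a posteriori (MAP) decoding in joint source-channel coding; see [6]. MAP decoding of RLNC appears in [2]. Lemma 1 is the cut argument of Ahlswede, Cai, Li and Yeung [7], which Han [8] applied to correlated sources and real capacities; we prove it for linear maps.

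Source coding with actions is due to Permuter and Weissman [9], whose results cover the two-link settings when $Y^n$ is available at the decoder. Our contribution is the direct part of the network theorem. The converses and the treatment of case A follow [3], [9] and are included for completeness.

Section II defines the models, Section III states the results, and Section IV gives two examples. Section V proves the network theorem, and Section VI derives cases A and B from that proof. Section VII concludes.

## II. Notation and Problem Definition

All alphabets are finite, logarithms are to base 2, and boldface letters denote sequences of length $n$. The source $\mathbf X$ is i.i.d. with pmf $P_X$, which we may take to be positive. Given $\mathbf X$ and the actions $\mathbf A$, the source $\mathbf Y$ is the output of the memoryless channel $P_{Y|X,A}$. Every code must satisfy

$$E\Big[\frac1n\sum_{i=1}^n\Lambda(A_i)\Big]\le\Gamma. \tag{1}$$

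A single-letter distribution is *admissible* if

$$P_{X,A,Y}=P_XP_{A|X}P_{Y|X,A}\quad\text{and}\quad E[\Lambda(A)]\le\Gamma. \tag{2}$$

We write $P(\mathbf x,\mathbf a,\mathbf y)$ for its $n$-fold product, and use the same letter for the marginals and conditionals of this product.

In the two-link settings, the encoders send indices $T_1(\mathbf X)$ and $T_2(\mathbf Y)$ of rates $R_X$ and $R_Y$, from which the decoder estimates $(\mathbf X,\mathbf Y)$. The actions are a function of $T_1$ in case A and of $\mathbf X$ in case B. A rate pair is achievable if there are codes satisfying (1) whose error probability vanishes as $n\to\infty$. The regions $\mathcal R_A$ and $\mathcal R_B$ are the closed convex hulls of the achievable pairs.

### A. Network Model

Let $(\mathcal V,\mathcal E)$ be a directed acyclic graph in which link $l$ has origin $o(l)$ and real capacity $c_l\ge0$. There are two source nodes $s_1,s_2$ without incoming links, and a set $\tau$ of other nodes, the terminals, without outgoing links.

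Node $s_1$ observes $\mathbf X$ and takes actions $\mathbf A=h(\mathbf X)$, where $h$ is the *strategy*. Node $s_2$ observes $\mathbf Y$. The *input* of a source node is its sequence, and the input of any other node is the list of its incoming messages. Link $l$ carries a function of the input of $o(l)$ that takes at most $2^{nc_l}$ values. Each terminal estimates $(\mathbf X,\mathbf Y)$ from its input, and an error occurs if any terminal is wrong. Achievability is defined as above, and $\mathcal R_N$ is the closure of the set of achievable vectors $(c_l)$.

Let the index $S\in\{1,2,12\}$ stand for $\{s_1\}$, $\{s_2\}$ or $\{s_1,s_2\}$. A *cut* between $S$ and $t\in\tau$ is a node set that contains $S$ but not $t$. Its capacity is the sum of $c_l$ over the links leaving it. Let $C_S$ be the smallest such capacity over all cuts and all terminals.

## III. Main Results

We prove the three theorems of [3].

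**Theorem 1.** *The region $\mathcal R_A$ consists of the pairs that satisfy, for some admissible distribution,*

$$\begin{aligned}R_X&\ge I(X;A)+H(X|Y,A),\\ R_Y&\ge H(Y|X,A),\\ R_X+R_Y&\ge I(X;A)+H(X,Y|A).\end{aligned}\tag{3}$$

**Theorem 2.** *The region $\mathcal R_B$ is given by (3) with its first inequality replaced by*

$$R_X\ge I(X;A)-I(Y;A)+H(X|Y,A).$$

**Theorem 3.** *Suppose that every terminal can be reached from $s_1$, possibly through links of zero capacity. Then $\mathcal R_N$ consists of the vectors $(c_l)$ that satisfy, for some admissible distribution,*

$$\begin{aligned}C_1&\ge I(X;A)-I(Y;A)+H(X|Y,A),\\ C_2&\ge H(Y|X,A),\\ C_{12}&\ge I(X;A)+H(X,Y|A).\end{aligned}\tag{4}$$

*Without the reachability assumption, these conditions remain necessary, and they are sufficient whenever the first is strict. In all cases, linear maps on the links suffice.*

Reachability is not stated in [3]. It matters only when both sides of the first inequality are zero, and Example 2 shows that the characterization can then fail without it.

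By the chain rule, the right-hand sides of (4) are, in order,

$$\begin{aligned}H_1&=H(X)+H(Y|X,A)-H(Y),\\ H_2&=H(Y|X,A),\\ H_{12}&=H(X)+H(Y|X,A).\end{aligned}\tag{5}$$

Thus (4) reads $C_S\ge H_S$ for each $S$. We work with this form throughout.

## IV. Examples

**Example 1.** Let $Y=A$ be binary, let actions be free, and take $A$ uniform and independent of $X$. Then (4) reduces to $C_1\ge H(X)-1$ and $C_{12}\ge H(X)$. Here $I(X;A)-I(Y;A)=-1$, so [3] uses its second construction, with a binned action codebook. Our strategy is simply a uniformly random map from $\mathcal X^n$ to $n$ bits, which hands $s_2$ a hash of $\mathbf X$.

**Example 2.** In Example 1, let $X$ take three values with $H(X)=1$, and let the only link be $(s_2,t)$, with capacity at least 1. Then (4) holds, with $C_1=H_1=0$. However, the terminal sees only a function of $\mathbf Y$, so at most $2^n$ sequences $\mathbf x$ are decoded correctly. Their total probability is at most

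$$\Pr\big(P(\mathbf X)\ge2^{-n}/n\big)+1/n.$$

Since $P_X$ is not uniform, this tends to $1/2$ by the central limit theorem. Hence no capacity is achievable on this graph.

## V. Proof of Theorem 3

Subsection A gives the code and its analysis, Subsection B proves the one lemma that it uses, and Subsection C gives the converse.

### A. Direct

Fix an admissible distribution. We first assume that $C_S>H_S$ for all $S$ and ignore (1). Boundary points and the cost are treated at the end.

**Code construction.** Make the following choices independently.

- For every $\mathbf x\in\mathcal X^n$, draw $h(\mathbf x)$ from $P(\mathbf a|\mathbf x)$.
- For every link $l$, draw a uniform binary matrix $G_l$ with $\lfloor nc_l\rfloor$ rows and one column for each input bit of $o(l)$. Source sequences are written as bit vectors by any fixed injective map.

**Encoding.** Node $s_1$ takes the actions $h(\mathbf X)$. Link $l$ carries $G_l$ times the input of $o(l)$, over $\mathbb F_2$.

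**Decoding.** Given $h$, the pair $(\mathbf X,\mathbf Y)$ has pmf

$$w(\mathbf x,\mathbf y)=P(\mathbf x)P(\mathbf y|\mathbf x,h(\mathbf x)).$$

Among the pairs that would produce its input, each terminal selects one with the largest $w$.

**Analysis of the probability of error.** Fix $h$ and the true pair $(\mathbf x,\mathbf y)$. Call another pair a *competitor* if its weight is at least $w(\mathbf x,\mathbf y)$. Let $N_1$, $N_2$ and $N_{12}$ count the competitors that differ from the true pair in the first sequence only, in the second only, and in both. Comparing weights gives

$$N_1\le\frac{\sum_{\tilde{\mathbf x}\ne\mathbf x}w(\tilde{\mathbf x},\mathbf y)}{w(\mathbf x,\mathbf y)},\qquad N_2\le\frac{\sum_{\tilde{\mathbf y}}w(\mathbf x,\tilde{\mathbf y})}{w(\mathbf x,\mathbf y)},\qquad N_{12}\le\frac1{w(\mathbf x,\mathbf y)}.\tag{6}$$

A terminal can err only if some competitor gives it the same input as the true pair. By Lemma 1 below and the union bound, the probability of error over the choice of matrices is at most

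$$K\big(N_12^{-nC_1}+N_22^{-nC_2}+N_{12}2^{-nC_{12}}\big),\qquad K=|\tau|\,2^{|\mathcal V|+|\mathcal E|}.\tag{7}$$

We now average over $h$. The joint pmf of $(h,\mathbf X,\mathbf Y)$ is

$$P(\mathbf x,h(\mathbf x),\mathbf y)\prod_{\tilde{\mathbf x}\ne\mathbf x}P(h(\tilde{\mathbf x})|\tilde{\mathbf x}).$$

So $(\mathbf X,\mathbf A,\mathbf Y)$ has law $P$, and conditioning on its value $(\mathbf x,\mathbf a,\mathbf y)$ leaves the law of every other $h(\tilde{\mathbf x})$ unchanged. Under this conditioning,

$$E\sum_{\tilde{\mathbf x}\ne\mathbf x}w(\tilde{\mathbf x},\mathbf y)=\sum_{\tilde{\mathbf x}\ne\mathbf x}\sum_{\tilde{\mathbf a}}P(\tilde{\mathbf x},\tilde{\mathbf a},\mathbf y)\le P(\mathbf y).$$

Also, $\sum_{\tilde{\mathbf y}}w(\mathbf x,\tilde{\mathbf y})=P(\mathbf x)$ and $w(\mathbf x,\mathbf y)=P(\mathbf x)P(\mathbf y|\mathbf x,\mathbf a)$. Substituting in (6) and (7), and capping the conditional error probability at 1, shows that the mean error probability satisfies

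$$\bar P_e\le E\min\left\{1,\;K\,\frac{2^{-nC_1}P(\mathbf Y)+2^{-nC_2}P(\mathbf X)+2^{-nC_{12}}}{P(\mathbf X)P(\mathbf Y|\mathbf X,\mathbf A)}\right\}.\tag{8}$$

The fraction is a sum of three terms. By the law of large numbers and (5), their logarithms divided by $n$ converge in probability to

$$H_1-C_1,\qquad H_2-C_2,\qquad H_{12}-C_{12}.$$

All three limits are negative, so $\bar P_e\to0$.

**Boundary points.** Suppose now that (4) holds as in the theorem. Since $\mathcal R_N$ is closed, we may add an arbitrarily small $\delta>0$ to every capacity. This increases $C_S$, unless some terminal cannot be reached from $S$, in which case $C_S=0$. We may therefore assume

$$C_1>H_1,\qquad\text{and}\qquad C_S>H_S\ \text{ or }\ H_S=0\quad\text{for }S\in\{2,12\}.\tag{9}$$

If $H_2=0$, then $\mathbf Y$ is determined by $(\mathbf X,\mathbf A)$, so $N_2=0$. If $H_{12}=0$, then $X$ is constant, so $N_{12}=0$. The corresponding term drops out of (7) and (8), and again $\bar P_e\to0$.

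**Cost.** We may assume that either $E[\Lambda(A)]<\Gamma$ or $\Lambda(A)$ is a function of $X$. Indeed, if the latter fails, some letter $x$ gives positive probability to two actions of different cost. Moving a little probability to the cheaper one lowers the expected cost. It also preserves (9), because the $H_S$ are continuous and the support is unchanged.

Put

$$\lambda(x)=E[\Lambda(A)|X=x]+\Gamma-E[\Lambda(A)],$$

and call $(\mathbf x,\mathbf a)$ *affordable* if $\sum_i\Lambda(a_i)\le\sum_i\lambda(x_i)$. Since $E[\lambda(X)]=\Gamma$, a strategy that produces only affordable pairs satisfies (1). Under $P$, the pair $(\mathbf X,\mathbf A)$ is affordable with probability tending to 1. This follows from the law of large numbers in the first alternative, and holds almost surely in the second.

Let $\mathbf a_0$ repeat a cheapest action, so that $(\mathbf x,\mathbf a_0)$ is always affordable. Replace $h(\mathbf x)$ by $\mathbf a_0$ whenever $(\mathbf x,h(\mathbf x))$ is not affordable, keeping the matrices and decoders as they were. Every realization of the code now satisfies (1), and $\bar P_e$ grows by only $o(1)$. Some realization has error probability at most the mean, which completes the direct part. ∎

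### B. Collisions in a Random Linear Network

**Lemma 1.** *Fix $t\in\tau$ and two source pairs that differ exactly at the source nodes in $S$. Over the choice of the matrices $G_l$, the probability that they give $t$ the same input is at most $2^{|\mathcal V|+|\mathcal E|}\,2^{-nC_S}$.*

*Proof.* Run the network on both pairs, and let $D$ be the set of nodes whose inputs differ in the two runs. Then $D$ contains $S$. If $t$ receives the same input, $D$ is therefore a cut between $S$ and $t$.

Fix such a cut $U$. Let $F_l$ be the event that the two inputs of $o(l)$ differ while the two messages on $l$ agree. If $D=U$, then $F_l$ occurs for every link leaving $U$.

Reveal the matrices one at a time, in topological order of their origins. Just before $G_l$ is revealed, both inputs of $o(l)$ and all earlier events are determined. A uniform matrix maps a fixed nonzero vector to a uniform vector, so $F_l$ has conditional probability at most $2^{-\lfloor nc_l\rfloor}$. Hence

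$$\Pr(D=U)\le\prod_{l\text{ leaving }U}2^{-\lfloor nc_l\rfloor}\le2^{|\mathcal E|}\,2^{-nC_S}.$$

Summing over at most $2^{|\mathcal V|}$ cuts proves the lemma. ∎

For integer capacities, the same proof applies when link $l$ carries $c_l$ random linear combinations over $\mathbb F_{2^n}$. Thus (8) also holds for RLNC over the field used in [3].

### C. Generalized Cut-Set Bounds (Converse)

Consider codes satisfying (1) with vanishing error probability. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set $(X,A,Y)=(X_J,A_J,Y_J)$. This distribution is admissible. Since $\mathbf A$ is a function of $\mathbf X$ and the channel is memoryless,

$$H(\mathbf X)=nH(X),\qquad H(\mathbf Y|\mathbf X)=nH(Y|X,A),\qquad H(\mathbf Y)\le nH(Y).\tag{10}$$

Fix $S$. Let $Z$ denote the source sequences observed in $S$, and let $Z'$ be the remaining one, if any. Choose a terminal $t$ and a cut attaining $C_S$, and let $M$ be the messages on the links leaving the cut. By induction in topological order, the input of every node outside the cut, including $t$, is a function of $(M,Z')$. Therefore

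$$nC_S\ge H(M)\ge I(Z;M|Z')\overset{(a)}{\ge}H(Z|Z')-o(n)\overset{(b)}{\ge}nH_S-o(n),$$

where:

- (a) is Fano's inequality at $t$;
- (b) follows from (5), (10) and the chain rule.

The admissible distributions form a compact set, on which the $H_S$ are continuous. Passing to a convergent subsequence gives (4). The same compactness shows that the set defined by (4) is closed, so it contains $\mathcal R_N$. ∎

## VI. Proofs of Case A and Case B

The right-hand sides in Theorems 1 and 2 are $H_{12}-H(Y|A)$, $H_{12}-H(Y)$, $H_2$ and $H_{12}$. All are continuous and convex in $P_{A|X}$, so both stated regions are closed and convex. Theorem 2 is then Theorem 3 for the two links $(s_1,t)$ and $(s_2,t)$.

### A. Proof of Theorem 1

**Achievability.** The decoder must now be told the actions, so a covering step is needed. By closure, assume that (3) is strict, and adjust $P_{A|X}$ as in the cost paragraph of Section V-A. Write $I=I(X;A)$, and choose $\delta>0$ so that $R'=R_X-I-3\delta$ satisfies

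$$R'>H(X|Y,A),\qquad R'+R_Y>H(X,Y|A).$$

Use the random matrices of the two-link network with capacities $R'$ and $R_Y$. A decoder that knows $\mathbf a$ uses the weight $w(\mathbf x,\mathbf y)=P(\mathbf x,\mathbf y|\mathbf a)$. Bounds (6) and (7) hold for any pmf $w$ that does not depend on the matrices, so its conditional error probability is at most

$$e(\mathbf x,\mathbf a,\mathbf y)=\min\left\{1,\;K\left[\frac{2^{-nR'}}{P(\mathbf x|\mathbf y,\mathbf a)}+\frac{2^{-nR_Y}}{P(\mathbf y|\mathbf x,\mathbf a)}+\frac{2^{-n(R'+R_Y)}}{P(\mathbf x,\mathbf y|\mathbf a)}\right]\right\}.$$

By the law of large numbers, the mean of $e$ under $P$ tends to zero. Fix $\eta>0$, and let $\mathcal B(\mathbf x)$ be the set of $\mathbf a$ such that $(\mathbf x,\mathbf a)$ is affordable,

$$0<P(\mathbf a|\mathbf x)\le2^{n(I+\delta)}P(\mathbf a),\qquad\text{and}\qquad\sum_{\mathbf y}P(\mathbf y|\mathbf x,\mathbf a)\,e(\mathbf x,\mathbf a,\mathbf y)\le\eta.$$

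The law of large numbers and Markov's inequality give $P(\mathbf A\in\mathcal B(\mathbf X))\to1$. Hence, with probability tending to 1, the source is a sequence $\mathbf x$ with $P(\mathcal B(\mathbf x)|\mathbf x)\ge1/2$. For such a sequence,

$$\sum_{\mathbf a\in\mathcal B(\mathbf x)}P(\mathbf a)\ge2^{-n(I+\delta)-1}.$$

Draw $\lceil2^{n(I+2\delta)}\rceil$ codewords from $P(\mathbf a)$, independently of each other and of the matrices. They all miss this $\mathcal B(\mathbf x)$ with probability at most $\exp(-2^{n\delta-1})$.

Along with its $\lfloor nR'\rfloor$ bits, encoder 1 sends the index of the first codeword in $\mathcal B(\mathbf x)$, or a reserved index for $\mathbf a_0$ if there is none. The decoder takes the indicated actions. For large $n$ the rate is at most $R_X$, every realization satisfies (1), and the mean error probability is at most $\eta+o(1)$. Since $\eta$ is arbitrary, the pair is achievable.

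**Converse.** A code for case A is also a code for case B, so Section V-C gives the last two bounds in (3). With the same $(X,A,Y)$,

$$\begin{aligned}nR_X&\ge H(T_1)\overset{(a)}{=}H(\mathbf A)+H(T_1|\mathbf A)\\&\ge I(\mathbf X;\mathbf A)+I(\mathbf X;T_1|\mathbf A,\mathbf Y)\\&\overset{(b)}{\ge}I(\mathbf X;\mathbf A)+H(\mathbf X|\mathbf A,\mathbf Y)-o(n)\\&=H(\mathbf X)+H(\mathbf Y|\mathbf X,\mathbf A)-H(\mathbf Y|\mathbf A)-o(n)\\&\overset{(c)}{\ge}n\big[H_{12}-H(Y|A)\big]-o(n),\end{aligned}$$

where:

- (a) holds because $\mathbf A$ is a function of $T_1$;
- (b) is Fano's inequality, since $T_2$ is a function of $\mathbf Y$;
- (c) follows from (10) and $H(\mathbf Y|\mathbf A)\le nH(Y|A)$.

The bracket equals $I(X;A)+H(X|Y,A)$, and compactness finishes the proof as before. ∎

## VII. Conclusions and Future Work

When the encoder takes the actions, they need not be described to anyone. Drawing them independently for each source sequence reduces the direct part of the network theorem to the three Slepian–Wolf counts in (6). Covering remains only in case A, where the decoder has to learn the actions before taking them.

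The bound (8) holds at every block length. It would be interesting to know whether it gives the optimal second-order rates in the absence of a cost constraint.

## References

[1] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

[2] T. Ho, M. Médard, R. Koetter, D. R. Karger, M. Effros, J. Shi and B. Leong, "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory*, vol. 52, no. 10, 2006.

[3] O. Sabag, H. H. Permuter and A. Cohen, "Lossless coding of correlated sources with actions," arXiv:1404.3997, 2014. Journal version: *IEEE Trans. Inf. Theory*, vol. 63, no. 2, 2017.

[4] T. M. Cover, A. El Gamal and M. Salehi, "Multiple access channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, vol. 26, no. 6, 1980.

[5] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

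[6] A. Tauste Campo, G. Vazquez-Vilar, A. Guillén i Fàbregas and A. Martinez, "Random-coding joint source-channel bounds," in *Proc. IEEE Int. Symp. Inf. Theory*, 2011.

[7] R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, vol. 46, no. 4, 2000.

[8] T. S. Han, "Multicasting correlated multi-source to multi-sink over a network," arXiv:0901.0608, 2009.

[9] H. H. Permuter and T. Weissman, "Source coding with a side information 'vending machine'," *IEEE Trans. Inf. Theory*, vol. 57, no. 7, 2011.
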